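\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\row}{\mathit{row}}
\newcommand{\col}{\mathit{col}}

\begin{document}

\title{Farsighted Stable Sets Exist in All Finite Two-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A farsighted player evaluates a change of strategy by the outcome that
results once the other players have reacted to it. The standard solution
concept for such players is the \emph{farsighted stable set} of Harsanyi and
Chwe. In strategic-form games, its existence has been known only under special
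assumptions on the payoffs.

We prove that every finite two-player game has a farsighted stable set, whether
or not the players can move jointly, and that one can be found in polynomial
time by an iterated deletion procedure. For games without ties, we characterize
all farsighted stable sets. Both hypotheses of the existence theorem matter.
With three players, existence fails on an open set of $2\times2\times2$ games,
and is NP-complete to decide. With unilateral moves, it fails in the mixed
extension of a $2\times 2$ game. However, every bounded two-player game has an
approximate farsighted stable set, and every compact, continuous two-player
game has an exact one if an indifferent player is willing to join a move.
\end{abstract}

\section{Introduction}

Two countries each set a \emph{low (L)} or a \emph{high (H)} tariff. The payoffs
are $u(L,L)=(2,2)$, $u(L,H)=(0,3)$, $u(H,L)=(3,0)$, and $u(H,H)=(1,1)$. Tariffs
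are public and can be revised at any time, and the countries care only about
where the revisions end. Which outcomes should we expect to last?

Suppose that both countries regard $(L,L)$ and $(H,H)$, and nothing else, as
final. This view is consistent.
\begin{itemize}
\item The other two outcomes do not last, since the country with the low tariff
gains by moving to $(H,H)$.
\item No country wants to start a sequence of moves from $(L,L)$ that ends at
$(H,H)$.
\item Both countries would like to get from $(H,H)$ to $(L,L)$, but once one
lowers its tariff, the other has no reason to follow.
\end{itemize}

More generally, an outcome $t$ \emph{dominates} an outcome $s$ if there is a
sequence of moves from $s$ to $t$ in which each mover prefers $t$ to the outcome
that she leaves. A set of outcomes is a \emph{farsighted stable set} if none of
its members dominates another, and every outcome outside it is dominated by a
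member. This is the stable set of \citet{vNM}, with their one-step dominance
replaced by the indirect dominance of \citet{Harsanyi} and \citet{Chwe}.

Since dominance is in general neither transitive nor acyclic, it is not clear
that such a set exists. As far as we know, this question has remained open even
for finite two-player games in strategic form. We settle it here. Our results
are as follows.
\begin{itemize}
\item Every finite two-player game has a farsighted stable set, and one can be
computed in polynomial time (Theorem~\ref{thm:main}). Ties in the payoffs are
allowed. The result holds if players move one at a time, if they can also move
jointly when both gain, and if they can move jointly when one gains and the
other does not lose.
\item If there are no ties, the farsighted stable sets are exactly the chains
in the Pareto order that satisfy some simple conditions on their ends and on
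consecutive members (Theorem~\ref{thm:chains}).
\item Every bounded two-player game has an approximate farsighted stable set
(Corollary~\ref{cor:eps}). With compact strategy sets and continuous payoffs,
an exact one exists under the third rule for moving
(Theorem~\ref{thm:continuous}), but need not exist under the first
(Example~\ref{ex:mixed}).
\item With three players, existence can fail under all three rules, even
without ties (Theorem~\ref{thm:three}). Under the first two rules, it is
NP-complete to decide (Theorem~\ref{thm:np}).
\end{itemize}

The proof of existence deletes outcomes iteratively. An outcome is deleted when
player 2 could leave it in anticipation of a better one. The difficulty is that
the anticipated outcome may itself be deleted later. We deal with this by
looking at worst-case payoffs. If a strategy never occurs on the way to $t$,
then it guarantees its owner at least her payoff at $t$ against all the
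strategies that do occur. Combining one such guarantee for each player produces
a new outcome that justifies the earlier deletion.

Existence has been a central question for stable sets from the start;
\citet{Lucas} showed that it can fail for the original notion. For farsighted
notions, there are positive results for coalitional games \citep{RV15} and for
matching markets \citep{MVV,DE}. In strategic form, much of the work concerns
particular games, such as the $n$-player Prisoner's Dilemma with joint moves
\citep{SM} and without them \citep{Nakanishi}, and tariff games \citep{KSM}.
For two-player games with joint moves, \citet{Kawasaki} shows that a Pareto
optimal and strictly individually rational profile is a farsighted stable set
by itself. Such a profile need not exist (consider a zero-sum game with a
saddle point in pure strategies).

More is known for \emph{myopic} dominance, which consists of a single
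profitable unilateral move. \citet{Greenberg} proved that every finite
two-player game has a myopic stable set. Myopic dominance is the union of two
strict partial orders, one for each player, so this also follows from a theorem
of \citet{SSW}. That theorem is closely connected to the deferred acceptance
algorithm of \citet{GS}; see \citet{Fleiner}. We borrow from deferred acceptance
the idea of letting one side select its best remaining options while the other
side raises its standards. The corresponding farsighted relations are not
transitive, and Example~\ref{ex:stall} shows that this idea alone does not
suffice.

The closest earlier work is that of \citet{BvdN}, who study both notions in
two-player games. They relate myopic stable sets to stable matchings. For
farsighted players, they identify a \emph{block partition property}, and use it
to characterize the profiles dominated by a given profile and the farsighted
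stable sets with a single member. Parts (a) and (b) of Lemma~\ref{lem:block}
are a version of their description of dominance. An existence theorem has to
go beyond singletons: with unilateral moves, the tariff game above has no
stable set with just one member.

\section{Farsighted Dominance}\label{sec:dominance}

A \emph{game} $\Gamma$ consists of a nonempty set $\Sigma_i$ of strategies and a
payoff function $u_i:\Sigma\to\mathbb{R}$ for each player $i=1,\ldots,n$, where
$\Sigma=\Sigma_1\times\cdots\times\Sigma_n$ is the set of \emph{profiles}. We
write $u(s)\ge u(t)$ if $u_i(s)\ge u_i(t)$ for all $i$. A profile $t$ is
\emph{Pareto optimal} if $u(s)\ge u(t)$ implies $u(s)=u(t)$. The game \emph{has
no ties} if each $u_i$ is injective. In statements about complexity, a finite
game is given by its payoff table.

There are three standard ways of saying that a nonempty set $J$ of players
\emph{prefers} $t$ to $s$:
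\begin{itemize}
\item \emph{unilateral}: $J$ consists of one player $i$, and $u_i(t)>u_i(s)$;
\item \emph{coalitional}: $u_i(t)>u_i(s)$ for all $i\in J$;
\item \emph{weak}: $u_i(t)\ge u_i(s)$ for all $i\in J$, and at least one of
these inequalities is strict.
\end{itemize}
See, for example, \citet{Nakanishi}, \citet{Chwe}, and \citet{MV},
respectively. Each gives rise to a notion of dominance. \emph{Unless we specify
one of them, our statements and proofs apply to all three.}

\begin{definition}
Profile $t$ \emph{dominates} profile $s$ if there are $m\ge1$, profiles
$s=s^0,s^1,\ldots,s^m=t$, and nonempty sets $J_0,\ldots,J_{m-1}$ of players such
that, for all $k<m$,
\begin{itemize}
\item $s^k$ and $s^{k+1}$ agree on the strategies of the players outside $J_k$;
and
\item $J_k$ prefers $t$ to $s^k$.
\end{itemize}
We call such a sequence a \emph{path} from $s$ to $t$. A set $K\subseteq\Sigma$
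is \emph{internally stable} if no member of $K$ dominates another, and
\emph{externally stable} if every profile outside $K$ is dominated by a member
of $K$. It is a \emph{(farsighted) stable set} if it is both.
\end{definition}

No profile dominates itself, so $K$ is stable iff it consists of exactly the
profiles that no member of $K$ dominates.

Until Section~\ref{sec:three}, there are two players. We call the strategies of
player 1 \emph{rows} and those of player 2 \emph{columns}, and write
$s=(\row(s),\col(s))$. Let $D_t$ consist of $t$ and the profiles that $t$
dominates. Define
$$R_t=\{\row(s):s\in D_t\},\qquad C_t=\{\col(s):s\in D_t\},\qquad
B_t=R_t\times C_t.$$
We call $B_t$ the \emph{block} of $t$. We write
\begin{align*}
t\succ_1 s &\quad\mbox{if } \col(s)\in C_t \mbox{ and } u_1(s)<u_1(t),\\
t\succ_2 s &\quad\mbox{if } \row(s)\in R_t \mbox{ and } u_2(s)<u_2(t).
\end{align*}

\begin{lemma}\label{lem:block}
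Let $s$ and $t$ be profiles in a two-player game.
\begin{enumerate}
\item[(a)] $t\succ_i s$ iff $t$ dominates $s$ and $u_i(s)<u_i(t)$. Hence, $t$
dominates $s$ iff $t\succ_1s$ or $t\succ_2s$.
\item[(b)] If $r\notin R_t$ and $c\in C_t$, then $u_1(r,c)\ge u_1(t)$. If
$r\in R_t$ and $c\notin C_t$, then $u_2(r,c)\ge u_2(t)$.
\item[(c)] If $t$ dominates $s$ and $u(t)\ge u(s)$, then $R_s\subseteq R_t$ and
$C_s\subseteq C_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that $t\succ_1s$. Then player 1 prefers $t$ to $s$, and can
move from $s$ to a member of $D_t$ in the same column. That profile is $t$ or
has a path to $t$, so $t$ dominates $s$. The case $t\succ_2s$ is symmetric.
Conversely, if $t$ dominates $s$, then $s\in B_t$, so $t\succ_is$ for each $i$
with $u_i(s)<u_i(t)$. There is at least one such $i$, because the first set of
movers prefers $t$ to $s$.

For (b), if $c\in C_t$ and $u_1(r,c)<u_1(t)$, then $t$ dominates $(r,c)$ by (a),
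so $r\in R_t$. The second statement is symmetric.

For (c), a set of players that prefers $s$ to some profile also prefers $t$ to
it. Thus, a path to $s$ followed by a path from $s$ to $t$ is a path to $t$, and
$D_s\subseteq D_t$.
\end{proof}

\section{Existence of Stable Sets}\label{sec:existence}

Throughout this section, $\Gamma$ is a two-player game in which $u_1$ and $u_2$
take only finitely many values. The strategy sets may be infinite; we use this
extra generality in Section~\ref{sec:infinite}.

\subsection{Justified Thresholds}

We record which profiles have been deleted by giving, for each row, the lowest
payoff that player 2 still accepts there.

\begin{definition}
A \emph{threshold} is a function $\beta:\Sigma_1\to u_2(\Sigma)\cup\{-\infty\}$.
A profile $s$ \emph{survives} $\beta$ if $u_2(s)\ge\beta(\row(s))$. Let
$S(\beta)$ be the set of profiles that survive $\beta$, and let
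$$M(\beta)=\{s\in S(\beta):\mbox{there is no } y\in S(\beta)
\mbox{ with } y\succ_1s\}.$$
\end{definition}

We order thresholds pointwise, and use two facts repeatedly.
\begin{enumerate}
\item[(F1)] If $\beta\le\beta'$, $s\in M(\beta)$, and $s$ survives $\beta'$,
then $s\in M(\beta')$.
\item[(F2)] If $s\in M(\beta)$, $z\in S(\beta)$, $\col(z)=\col(s)$, and
$u_1(z)\ge u_1(s)$, then $z\in M(\beta)$.
\end{enumerate}
The first holds because $S(\beta')\subseteq S(\beta)$, and the second because
$y\succ_1z$ implies $y\succ_1s$.

The set $M(\beta)$ is our candidate for a stable set, so we want it to dominate
everything that has been deleted.

\begin{definition}
A \emph{witness} for row $r$ at $\beta$ is a profile $w\in M(\beta)$ such that
$r\in R_w$ and $u_2(w)\ge\beta(r)$. The threshold $\beta$ is \emph{justified} if
every row $r$ with $\beta(r)>-\infty$ has a witness at $\beta$.
\end{definition}

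Define a threshold $\beta^+$ by
$$\beta^+(r)=\max\{u_2(w):w\in M(\beta),\ r\in R_w\},$$
where the maximum of the empty set is $-\infty$. Thus, $\beta$ is justified iff
$\beta\le\beta^+$.

\begin{definition}\label{def:extension}
A threshold $\beta'$ is an \emph{extension} of $\beta$ if
\begin{enumerate}
\item[(i)] $\beta'$ is justified, $\beta'\ge\beta$, and $\beta'\ne\beta$; and
\item[(ii)] whenever $\beta'(r)=\beta(r)$ and $w$ is a witness for $r$ at
$\beta$, either $w$ is a witness for $r$ at $\beta'$, or $r$ has a witness $z$
at $\beta'$ with $\row(z)=r$.
\end{enumerate}
\end{definition}

Condition (ii) is needed only for infinite games.

\subsection{Iterated Deletion}

We show that a justified threshold either yields a stable set or has an
extension. The natural step is to pass from $\beta$ to $\beta^+$. This may
delete the very profiles that determine $\beta^+$, but they can always be
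replaced.

\begin{lemma}\label{lem:A}
If $\beta$ is justified and $\beta^+\ne\beta$, then $\beta^+$ is an extension of
$\beta$.
\end{lemma}

\begin{proof}
Since $\beta$ is justified, $\beta^+\ge\beta$. Fix a row $r$ with
$\beta^+(r)>-\infty$, and let $w$ be any member of $M(\beta)$ such that
$r\in R_w$ and $u_2(w)=\beta^+(r)$. We show that either $w$ or some profile in
row $r$ is a witness for $r$ at $\beta^+$. This proves (i). It also proves (ii),
since if $\beta^+(r)=\beta(r)$, then every witness for $r$ at $\beta$ is a
possible choice of $w$.

If $w$ survives $\beta^+$, then it is a witness by (F1). Otherwise, there is
some $x\in M(\beta)$ with $\row(w)\in R_x$ and $u_2(x)>u_2(w)$. Thus, $x$
dominates $w$. Since $u_2(x)>\beta^+(r)$, the definition of $\beta^+$ shows that
$$r\notin R_x.$$
In particular, $R_w\not\subseteq R_x$, so Lemma~\ref{lem:block}(c) implies that
$u_1(x)<u_1(w)$. We cannot have $w\succ_1x$, because $x\in M(\beta)$ and
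$w\in S(\beta)$. Therefore,
$$\col(x)\notin C_w.$$
Let $z=(r,\col(x))$. Applying Lemma~\ref{lem:block}(b) to $x$ and to $w$ gives
$$u_1(z)\ge u_1(x)\qquad\mbox{and}\qquad u_2(z)\ge u_2(w)=\beta^+(r).$$
By the second inequality, $z$ survives both $\beta^+$ and $\beta$. By the first
inequality and (F2), $z\in M(\beta)$. So $z\in M(\beta^+)$ by (F1). Since
$r=\row(z)\in R_z$, the profile $z$ is a witness for $r$ at $\beta^+$.
\end{proof}

Repeating this step need not lead to a stable set.

\begin{example}\label{ex:stall}
Consider unilateral dominance in the following game.
\begin{center}
\begin{tabular}{c|cc}
 & $c$ & $d$\\ \hline
$a$ & $(3,1)$ & $(1,3)$\\
$b$ & $(2,2)$ & $(1,1)$
\end{tabular}
\end{center}
The profile $(a,c)$ dominates only $(b,c)$, since player 2 never gains by ending
up at $(a,c)$. The profile $(b,c)$ dominates all the others, along the path
$(a,c),(a,d),(b,d),(b,c)$. Thus, $(a,c)\succ_1(b,c)\succ_1(b,d)$, although
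$(a,c)\not\succ_1(b,d)$. If $\beta$ is identically 1, then
$M(\beta)=\{(a,c)\}$ and $\beta^+=\beta$, but $M(\beta)$ is not stable. To reach
the stable set $\{(b,c)\}$, we must raise the threshold on the strength of a
profile outside $M(\beta)$.
\end{example}

The next lemma shows that a suitable profile can always be found. It is chosen
so that raising the threshold deletes all the profiles that kept it out of
$M(\beta)$.

\begin{lemma}\label{lem:B}
If $\beta^+=\beta$, then $M(\beta)$ is a stable set or $\beta$ has an extension.
\end{lemma}

\begin{proof}
Write $M=M(\beta)$ and $S=S(\beta)$. Since $\beta=\beta^+$, a profile $s$ lies
outside $S$ iff $w\succ_2s$ for some $w\in M$. By definition, no two members of
$M$ are related by $\succ_1$. It follows that $M$ is internally stable, and that
every profile outside $S$ is dominated by a member of $M$.

Suppose that $M$ is not stable. Then some $s\in S\setminus M$ is not dominated
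by any member of $M$. Let $c=\col(s)$, let $s'$ maximize $u_1$ among the members
of $S$ in column $c$, and let $a=u_1(s')$. Since $a\ge u_1(s)$ and no member of
$M$ dominates $s$,
\begin{equation}\label{eq:one}
\mbox{if } w\in M \mbox{ and } u_1(w)>a, \mbox{ then } c\notin C_w.
\end{equation}
We also have $s'\notin M$. Indeed, if $u_1(s)<a$, then $s'$ dominates $s$; and
if $u_1(s)=a$, then $s'\in M$ would imply $s\in M$, by (F2). Hence,
$x'\succ_1s'$ for some $x'\in S$. Choose $x$ to maximize $u_1(x)$ subject to
$x\in S$ and $c\in C_x$. Since $x'$ satisfies these constraints, $u_1(x)>a$. By
(\ref{eq:one}), $x\notin M$.

We claim that, for every profile $y$ and row $r$,
\begin{equation}\label{eq:two}
\mbox{if } c\notin C_y,\ r\in R_y, \mbox{ and } u_2(y)\ge\beta(r),
\mbox{ then } r\in R_x.
\end{equation}
Under these hypotheses, Lemma~\ref{lem:block}(b) gives
$u_2(r,c)\ge u_2(y)\ge\beta(r)$. So $(r,c)\in S$, and hence
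$u_1(r,c)\le a<u_1(x)$. Since $c\in C_x$, another application of
Lemma~\ref{lem:block}(b) shows that $r\in R_x$.

Now define
$$\beta'(r)=\begin{cases}
\max\{\beta(r),u_2(x)\} & \mbox{if } r\in R_x,\\
\beta(r) & \mbox{otherwise.}
\end{cases}$$
Clearly, $\beta'\ge\beta$ and $x$ survives $\beta'$. We check that $\beta'$ is
an extension of $\beta$.

\paragraph{Rows where the threshold rises:}
Let $y$ be any member of $S$ with $y\succ_1x$. By the choice of $x$, we have
$c\notin C_y$. Thus, $C_x\not\subseteq C_y$, and Lemma~\ref{lem:block}(c)
implies that $u_2(y)<u_2(x)$. Taking $r=\row(y)$ in (\ref{eq:two}) shows that
$\row(y)\in R_x$. So $y$ does not survive $\beta'$. Since this holds for every
such $y$, we have $x\in M(\beta')$. Therefore, $x$ is a witness at $\beta'$ for
every row $r$ with $\beta'(r)>\beta(r)$. Since $x\notin M$, there is at least
one such $y$, so $\beta'\ne\beta$.

\paragraph{Rows where the threshold is unchanged:}
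Suppose that $\beta'(r)=\beta(r)$ and that $w$ is a witness for $r$ at $\beta$.
By (F1), $w$ remains a witness provided that it survives $\beta'$. Suppose that
it does not. Then $\row(w)\in R_x$ and $u_2(w)<u_2(x)$, so $x$ dominates $w$.
Since $w\in M$ and $x\in S$, we do not have $x\succ_1w$. By
Lemma~\ref{lem:block}(a), $u_1(w)\ge u_1(x)>a$. Now (\ref{eq:one}) gives
$c\notin C_w$, and (\ref{eq:two}), with $y=w$, gives $r\in R_x$. But then
$$\beta'(r)\ge u_2(x)>u_2(w)\ge\beta(r),$$
a contradiction. Since $\beta$ is justified, conditions (i) and (ii) follow.
\end{proof}

\subsection{The Existence Theorem}

\begin{theorem}\label{thm:main}
Under each of unilateral, coalitional, and weak dominance, every two-player game
whose payoff functions take finitely many values has a farsighted stable set. If
the game is finite, such a set can be computed in polynomial time.
\end{theorem}

\begin{proof}
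Let $\beta_0$ be identically $-\infty$; it is vacuously justified. Given a
justified threshold $\beta_\nu$, proceed as follows.
\begin{itemize}
\item If $\beta_\nu^+\ne\beta_\nu$, let $\beta_{\nu+1}=\beta_\nu^+$.
\item If $\beta_\nu^+=\beta_\nu$ and $M(\beta_\nu)$ is not stable, let
$\beta_{\nu+1}$ be the threshold constructed in Lemma~\ref{lem:B}.
\item Otherwise, stop; $M(\beta_\nu)$ is a stable set.
\end{itemize}
By Lemmas~\ref{lem:A} and~\ref{lem:B}, $\beta_{\nu+1}$ is an extension of
$\beta_\nu$. In a finite game, the procedure therefore stops after at most
$|\Sigma_1|\cdot|u_2(\Sigma)|$ steps. Each set $D_t$ can be found by a
reachability computation in a graph with vertex set $\Sigma$, and given these
sets, each step takes polynomial time. This proves the theorem for finite games.

In general, we continue transfinitely, setting
$\beta_\lambda(r)=\max_{\nu<\lambda}\beta_\nu(r)$ at a limit ordinal $\lambda$.
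The maximum exists because $u_2(\Sigma)$ is finite. We must check that
$\beta_\lambda$ is justified. Suppose that $\beta_\lambda(r)>-\infty$. Choose
$\mu<\lambda$ with $\beta_\mu(r)=\beta_\lambda(r)$, and a witness $w$ for $r$ at
$\beta_\mu$. If $w$ survives $\beta_\lambda$, we are done, by (F1). Otherwise,
consider the first stage at which $w$ fails to survive. It is not a limit stage,
since every value taken at a limit stage is taken earlier. So it has the form
$\nu+1$, where $\mu\le\nu<\lambda$. By (F1), $w$ is a witness for $r$ at
$\beta_\nu$. By Definition~\ref{def:extension}(ii), $r$ has a witness $z$ at
$\beta_{\nu+1}$ that lies in row $r$. Since
$\beta_{\nu+1}(r)=\beta_\lambda(r)$, the profile $z$ survives $\beta_\lambda$,
and so is a witness for $r$ at $\beta_\lambda$.

The thresholds $\beta_\nu$ are distinct members of a fixed set, so the procedure
stops at some ordinal.
\end{proof}

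\section{Characterizing Stable Sets in Games without Ties}\label{sec:chains}

When there are ties, stable sets can be large. For example, if each player's
payoff depends only on the other's strategy, then there is no unilateral
dominance at all, and $\Sigma$ is stable. Without ties, every stable set
resembles the one in the tariff game. Given a profile $t$, let
$$X(t)=\{s\in\Sigma:u_1(s)>u_1(t)\mbox{ and }u_2(s)>u_2(t)\}.$$

\begin{theorem}\label{thm:chains}
For a set $K$ of profiles in a finite two-player game without ties, the
following two conditions are equivalent:
\begin{enumerate}
\item[(a)] $K$ is a stable set;
\item[(b)] $K$ can be listed as $t_1,\ldots,t_m$, where $m\ge1$,
$B_{t_1}=\Sigma$, $t_m$ is Pareto optimal, and, for $1\le j<m$,
$$t_{j+1}\in X(t_j)\subseteq B_{t_{j+1}}\qquad\mbox{and}\qquad
t_j\notin B_{t_{j+1}}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Given a list $t_1,\ldots,t_m$, write $X_0=\Sigma$ and $X_j=X(t_j)$. Since there
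are no ties, $t_m$ is Pareto optimal iff $X_m=\emptyset$.

\paragraph{(a) $\Rightarrow$ (b):}
By external stability, $K$ is nonempty. We first show that the players rank its
members in the same way. Suppose that $s,t\in K$, $u_1(t)>u_1(s)$, and
$u_2(t)<u_2(s)$. By internal stability, $\col(s)\notin C_t$ and
$\row(t)\notin R_s$. Let $z=(\row(t),\col(s))$. By Lemma~\ref{lem:block}(b),
$u_1(z)\ge u_1(s)$ and $u_2(z)\ge u_2(t)$. Thus, $y\succ_1z$ implies
$y\succ_1s$, and $y\succ_2z$ implies $y\succ_2t$. No member of $K$ can then
dominate $z$, so $z\in K$. But $z\ne s$ and there are no ties, so $z\succ_1s$, a
contradiction. We can therefore list $K$ so that $t_{j+1}\in X_j$ for all $j<m$.
Internal stability gives $t_j\notin B_{t_{j+1}}$, and external stability gives
$X_m=\emptyset$.

Next, we show that if $t,t'\in K$ and $t'\in X(t)$, then $B_{t'}\subseteq B_t$.
By symmetry, it suffices to consider rows. Suppose that
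$r\in R_{t'}\setminus R_t$, and let $z=(r,\col(t))$. Internal stability gives
$\col(t)\notin C_{t'}$. By Lemma~\ref{lem:block}(b), $u_1(z)\ge u_1(t)$ and
$u_2(z)\ge u_2(t')>u_2(t)$. Since there are no ties, $z\succ_1t$. So $z\notin K$,
and some $y\in K$ dominates $z$. In particular, $\col(t)\in C_y$. Some player
strictly prefers $y$ to $z$, and hence to $t$. Since the players rank $K$ in the
same way, both strictly prefer $y$ to $t$. Thus, $y\succ_1t$, a contradiction.

Finally, let $1\le j\le m$ and $s\in X_{j-1}$. Since $K$ is stable,
$s\in D_{t_k}$ for some $k$. Both players strictly prefer $s$ to each of
$t_1,\ldots,t_{j-1}$, so $k\ge j$. Hence, $s\in B_{t_k}\subseteq B_{t_j}$. This
shows that $X_{j-1}\subseteq B_{t_j}$, which gives the remaining conditions.

\paragraph{(b) $\Rightarrow$ (a):}
Given $s\notin K$, let $j$ be the least index such that $s\notin X_j$. Then
$s\in X_{j-1}\subseteq B_{t_j}$. Since there are no ties, some player strictly
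prefers $t_j$ to $s$, so $t_j$ dominates $s$.

For internal stability, let $j<k$. Both players strictly prefer $t_k$ to $t_j$,
so $t_j$ does not dominate $t_k$. If $t_k$ dominated $t_j$, then
Lemma~\ref{lem:block}(c) would give
$t_{k-1}\in X_{j-1}\subseteq B_{t_j}\subseteq B_{t_k}$, contrary to (b).
\end{proof}

\begin{remark}
It follows that, in a finite game without ties, every stable set contains
exactly one Pareto optimal profile. Under coalitional or weak dominance it
contains nothing else, since $t_2$ would dominate $t_1$ by a joint move.
Moreover, the conditions in (b) involve only the first profile, the last
profile, and consecutive pairs. The stable sets thus correspond to the paths
between two specified sets of vertices in an acyclic graph on $\Sigma$. So we
can count them, and decide whether a given profile belongs to one, in
polynomial time.
\end{remark}

\section{Games with Infinitely Many Payoff Values}\label{sec:infinite}

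Since Theorem~\ref{thm:main} allows arbitrary strategy sets, it gives an
approximate result with no topological assumptions. Only internal stability has
to be relaxed.

\begin{corollary}\label{cor:eps}
Consider unilateral or coalitional dominance in a two-player game with bounded
payoffs. For every $\epsilon>0$, there is an externally stable set $K$ with the
following property: there is no path $s^0,\ldots,s^m$ between members of $K$ in
which $u_i(s^m)\ge u_i(s^k)+\epsilon$ for all $k<m$ and all $i\in J_k$.
\end{corollary}

\begin{proof}
Let $K$ be a stable set for the payoffs
$\tilde u_i=\lfloor u_i/\epsilon\rfloor$, which take finitely many values.
External stability carries over because $\tilde u_i(t)>\tilde u_i(s)$ implies
$u_i(t)>u_i(s)$. The second property holds because $u_i(t)\ge u_i(s)+\epsilon$
implies $\tilde u_i(t)>\tilde u_i(s)$.
\end{proof}

Under weak dominance, we get an exact result for continuous games. It covers,
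in particular, the mixed extensions of all finite two-player games.

\begin{theorem}\label{thm:continuous}
Suppose that $\Sigma_1$ and $\Sigma_2$ are compact metric spaces and that $u_1$
and $u_2$ are continuous. Then there is a Pareto optimal profile $t$ such that
$\{s:u(s)=u(t)\}$ is a stable set under weak dominance.
\end{theorem}

\begin{proof}
Let $F$ be the set of profiles $t$ for which there is a column $c$ with
\begin{equation}\label{eq:F}
\max_{r}u_1(r,c)\le u_1(t)\qquad\mbox{and}\qquad\min_{r}u_2(r,c)\le u_2(t).
\end{equation}
The set $F$ contains every profile at which player 1 is best responding, so it
is nonempty. It is the projection of a closed subset of
$\Sigma\times\Sigma_2$, so it is compact. Choose $t\in F$ to maximize $u_2$ and,
subject to that, $u_1$. Every $s$ with $u(s)\ge u(t)$ belongs to $F$, so $t$ is
Pareto optimal.

Let $K=\{s:u(s)=u(t)\}$; this set is clearly internally stable. Let
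$R^*=\bigcup_{y\in K}R_y$ and $C^*=\bigcup_{y\in K}C_y$. If $u(s)\le u(t)$, then
either $s\in K$ or $t$ dominates $s$ by one joint move. Therefore,
\begin{equation}\label{eq:below}
u(s)\le u(t)\quad\mbox{implies}\quad s\in R^*\times C^*.
\end{equation}

Let $c$ be as in (\ref{eq:F}). By (\ref{eq:below}), applied to a profile that
minimizes $u_2$ in column $c$, we have $c\in C^*$. Consider any row $r$. If
$u_1(r,c)<u_1(t)$, then $r\in R^*$ by Lemma~\ref{lem:block}(b). Otherwise,
$u_1(r,c)=u_1(t)$; Pareto optimality then gives $u_2(r,c)\le u_2(t)$, and
$r\in R^*$ by (\ref{eq:below}). Thus, $R^*=\Sigma_1$.

Now suppose that $c'\notin C^*$. Let $s=(r,c')$, where $r$ is a best response to
$c'$. Since $r\in R^*$, Lemma~\ref{lem:block}(b) gives $u_2(s)\ge u_2(t)$. Since
$s\in F$, the choice of $t$ forces $u_2(s)=u_2(t)$ and $u_1(s)\le u_1(t)$. This
contradicts (\ref{eq:below}), so $C^*=\Sigma_2$.

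Finally, if $s\notin K$, then $u_i(s)<u_i(t)$ for some $i$, by Pareto
optimality. Since $s\in R^*\times C^*$, we have $y\succ_is$ for some $y\in K$.
\end{proof}

The corresponding existence claim for unilateral dominance is false.

\begin{example}\label{ex:mixed}
Let the players choose $x,y\in[0,1]$, with payoffs
$$u_1(x,y)=-y(1+x),\qquad u_2(x,y)=-x(1+y).$$
This is the mixed extension of a $2\times2$ game. We show that it has no stable
set under unilateral dominance.

The profile $o=(0,0)$ dominates nothing, since a player who can move to $o$
already has payoff 0. Let $N$ consist of the profiles other than $o$ at which
both payoffs exceed $-1$. We claim that $B_t=\Sigma$ for all $t=(x,y)\in N$. By
symmetry, we can assume that $y>0$. Since $x<1$, we have $u_1(1,y)<u_1(t)$, so
$1\in R_t$. Player 2 gets at most $-1$ throughout row 1, so $C_t=[0,1]$. Player
1 gets at most $-1$ throughout column 1, so $R_t=[0,1]$.

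Suppose that $K$ is stable and contains some $t\in N$. Since $B_t=\Sigma$, every
$s\in K$ satisfies $u(s)\ge u(t)$. If $s\ne o$, then $s\in N$, and the same
argument gives $u(t)\ge u(s)$. So all members of $K$ other than $o$ have payoff
vector $u(t)$. The profile $t/2$ differs from $o$, and satisfies
$u(t/2)\ge u(t)$ and $u(t/2)\ne u(t)$. It is thus neither in $K$ nor dominated
by a member of $K$, a contradiction.

Suppose instead that $K$ is stable and disjoint from $N$. Then $(0,1/4)$ is
dominated by some $t=(x,y)\in K$, and $t\ne o$. Since $u_2(0,1/4)=0$ is player
2's highest payoff, $u_1(t)>-1/4$, so $y<1/4$. Since $t\notin N$, we have
$u_2(t)\le-1$, so $x\ge1/2$. Symmetrically, $K$ contains a profile $t'=(x',y')$
with $u_1(t')\le-1$ and $y'\ge1/2$. Now $u_2(x,y')<u_2(t)$, so $y'\in C_t$.
Thus, $t\succ_1t'$, again a contradiction.
\end{example}

\section{Games with Three Players}\label{sec:three}

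Theorem~\ref{thm:main} does not extend to three players. Since dominance depends
only on how the players rank the profiles, the next result gives an open set of
counterexamples.

\begin{theorem}\label{thm:three}
There is a $2\times2\times2$ game without ties that has no stable set under
unilateral, coalitional, or weak dominance.
\end{theorem}

\begin{proof}
Each player chooses 0 or 1. Let $u(000)=(0,0,0)$ and $u(111)=(1,1,1)$, and
define the other payoffs as follows.
\begin{center}
\begin{tabular}{cc|cc}
profile & payoffs & profile & payoffs\\ \hline
$p_1=100$ & $(5,7,3)$ & $q_1=011$ & $(6,2,4)$\\
$p_2=010$ & $(3,5,7)$ & $q_2=101$ & $(4,6,2)$\\
$p_3=001$ & $(7,3,5)$ & $q_3=110$ & $(2,4,6)$
\end{tabular}
\end{center}
The game is invariant under cyclic shifts of the players; we read indices
modulo 3.

The unilateral path $010,110,100$ shows that $p_1$ dominates $p_2$ and $q_3$. We
claim that no profile other than $p_2$ and $q_3$ can dominate $p_3$. The
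profiles $000$, $111$, and $q_1$ are worse than $p_3$ for everyone. If
$t\in\{p_1,q_2\}$, then at both $001$ and $011$, players 1 and 3 are strictly
better off than at $t$. Only player 2 can move from these two profiles on the
way to $t$, so a sequence of moves that starts at $p_3$ never leaves
$\{001,011\}$. This proves the claim. By symmetry, $p_i$ dominates $p_{i+1}$,
and $p_i$ can be dominated only by $p_{i-1}$ or $q_i$.

Suppose that $K$ is stable. If $p_1\in K$, then $p_3\notin K$, so $K$ contains
$p_2$ or $q_3$. This is impossible, since $p_1$ dominates both. By symmetry, $K$
contains no $p_i$. Hence, for each $i$, the profile $q_i$ is in $K$ and
dominates $p_i$. Player 3 prefers $q_1$ to $q_2$, and can move from $q_2$ to
$p_1$. Since there is a path from $p_1$ to $q_1$, it follows that $q_1$
dominates $q_2$, contradicting internal stability.
\end{proof}

Nor should we expect a simple criterion for existence. A \emph{kernel} of a
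directed graph $(V,E)$ without loops is a set $L\subseteq V$ such that, for all
$w\in V$, we have $w\in L$ iff there is no edge $(v,w)$ with $v\in L$. Deciding
whether a graph has a kernel is NP-complete \citep{Chvatal}.\footnote{The usual
definition has the edges reversed, which does not affect the complexity.}

\begin{theorem}\label{thm:np}
Under unilateral or coalitional dominance, deciding whether a finite
three-player game has a stable set is NP-complete, even if all payoffs are 0 or
1.
\end{theorem}

\begin{proof}
Dominance can be computed by graph reachability, so the problem is in NP. For
hardness, fix a directed graph $(V,E)$ without loops, and give each player the
strategy set $V\cup E$ (a disjoint union). We assign an \emph{owner} to some of
the profiles. For each $v\in V$, player 1 owns $t_v=(v,v,v)$. For each edge
$e=(v,w)$, the profiles
$$t_e^1=(e,v,v),\qquad t_e^2=(e,v,e),\qquad t_e^3=(e,w,e),\qquad
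t_e^4=(w,w,e)$$
are owned by players 3, 2, 1, and 3, respectively. A player gets 1 at the
profiles that she owns, and 0 elsewhere.

A profile with no owner dominates nothing. So the game has a stable set iff the
restriction of dominance to the owned profiles has one: given the latter, we add
the unowned profiles that it does not dominate.

If $i$ owns $t$, then only $i$ can move on a path to $t$. Thus, $t$ dominates
exactly the profiles that differ from it only in coordinate $i$ and are not
owned by $i$. Inspecting the coordinates shows that dominance among owned
profiles consists precisely of the arrows
$$t_v\to t_e^1\to t_e^2\to t_e^3\to t_e^4\to t_w\qquad
\mbox{for } e=(v,w)\in E,$$
where each arrow points to the dominated profile. (Two profiles $t_e^4$ and
$t_{e'}^4$ may differ only in the third coordinate, but player 3 owns both.)

If $K$ is stable for this relation, then membership in $K$ alternates along
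$t_v,t_e^1,\ldots,t_e^4$, so $t_e^4\in K$ iff $t_v\in K$. It follows that
$\{v:t_v\in K\}$ is a kernel. Conversely, given a kernel $L$, take the profiles
$t_v$ for $v\in L$, the profiles $t_e^2$ and $t_e^4$ for each edge $e$ that
starts in $L$, and the profiles $t_e^1$ and $t_e^3$ for every other edge. This
set is stable for the restricted relation.
\end{proof}

\section{Discussion}

We have shown that farsighted stability makes a prediction in every finite
two-player game, just as myopic stability does. The existence proof uses nothing
about dominance beyond Lemma~\ref{lem:block} and the fact that $t\in B_t$, so it
applies to any other notion with these properties. What is special about two
players is that a row that is safe for player 1 and a column that is safe for
player 2 together determine a profile, at which both guarantees apply.

Two questions are not settled here. For coalitional dominance in compact,
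continuous two-player games, we have proved only approximate existence; neither
Theorem~\ref{thm:continuous} nor Example~\ref{ex:mixed} covers this case. Also,
dominance requires each mover to gain from the path being followed, but not to
choose the best path available to her. \citet{DV} and \citet{RV19} study
versions of farsighted stability that add this requirement. It would be
interesting to know whether every finite two-player game has a farsighted stable
set that meets it.

\begin{thebibliography}{99}

\bibitem[Bloch and van den Nouweland(2021)]{BvdN}
Bloch, F. and A.~van den Nouweland (2021).
Myopic and farsighted stable sets in 2-player strategic-form games.
\emph{Games and Economic Behavior} 130, 663--683.

\bibitem[Chv\'atal(1973)]{Chvatal}
Chv\'atal, V. (1973).
On the computational complexity of finding a kernel.
Report CRM-300, Centre de Recherches Math\'ematiques, Universit\'e de Montr\'eal.

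\bibitem[Chwe(1994)]{Chwe}
Chwe, M.~S.-Y. (1994).
Farsighted coalitional stability.
\emph{Journal of Economic Theory} 63, 299--325.

\bibitem[Do\u{g}an and Ehlers(2026)]{DE}
Do\u{g}an, B. and L.~Ehlers (2026).
Existence of myopic-farsighted stable sets in matching markets.
\emph{Econometrica} 94, 811--841.

\bibitem[Dutta and Vohra(2017)]{DV}
Dutta, B. and R.~Vohra (2017).
Rational expectations and farsighted stability.
\emph{Theoretical Economics} 12, 1191--1227.

\bibitem[Fleiner(2003)]{Fleiner}
Fleiner, T. (2003).
A fixed-point approach to stable matchings and some applications.
\emph{Mathematics of Operations Research} 28, 103--126.

\bibitem[Gale and Shapley(1962)]{GS}
Gale, D. and L.~S. Shapley (1962).
College admissions and the stability of marriage.
\emph{American Mathematical Monthly} 69, 9--15.

\bibitem[Greenberg(1990)]{Greenberg}
Greenberg, J. (1990).
\emph{The Theory of Social Situations}.
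Cambridge University Press.

\bibitem[Harsanyi(1974)]{Harsanyi}
Harsanyi, J.~C. (1974).
An equilibrium-point interpretation of stable sets and a proposed alternative
definition.
\emph{Management Science} 20, 1472--1495.

\bibitem[Kawasaki(2015)]{Kawasaki}
Kawasaki, R. (2015).
Maximin, minimax, and von Neumann--Morgenstern farsighted stable sets.
\emph{Mathematical Social Sciences} 74, 8--12.

\bibitem[Kawasaki et~al.(2012)]{KSM}
Kawasaki, R., T.~Sato, and S.~Muto (2012).
Farsighted stable sets of tariff games.
Working paper.

\bibitem[Lucas(1968)]{Lucas}
Lucas, W.~F. (1968).
A game with no solution.
\emph{Bulletin of the American Mathematical Society} 74, 237--239.

\bibitem[Mauleon and Vannetelbosch(2004)]{MV}
Mauleon, A. and V.~Vannetelbosch (2004).
Farsightedness and cautiousness in coalition formation games with positive
spillovers.
\emph{Theory and Decision} 56, 291--324.

\bibitem[Mauleon et~al.(2011)]{MVV}
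Mauleon, A., V.~Vannetelbosch, and W.~Vergote (2011).
Von Neumann--Morgenstern farsightedly stable sets in two-sided matching.
\emph{Theoretical Economics} 6, 499--521.

\bibitem[Nakanishi(2009)]{Nakanishi}
Nakanishi, N. (2009).
Noncooperative farsighted stable set in an $n$-player prisoners' dilemma.
\emph{International Journal of Game Theory} 38, 249--261.

\bibitem[Ray and Vohra(2015)]{RV15}
Ray, D. and R.~Vohra (2015).
The farsighted stable set.
\emph{Econometrica} 83, 977--1011.

\bibitem[Ray and Vohra(2019)]{RV19}
Ray, D. and R.~Vohra (2019).
Maximality in the farsighted stable set.
\emph{Econometrica} 87, 1763--1779.

\bibitem[Sands et~al.(1982)]{SSW}
Sands, B., N.~Sauer, and R.~Woodrow (1982).
On monochromatic paths in edge-coloured digraphs.
\emph{Journal of Combinatorial Theory, Series B} 33, 271--275.

\bibitem[Suzuki and Muto(2005)]{SM}
Suzuki, A. and S.~Muto (2005).
Farsighted stability in an $n$-person prisoner's dilemma.
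\emph{International Journal of Game Theory} 33, 431--445.

\bibitem[von Neumann and Morgenstern(1944)]{vNM}
von Neumann, J. and O.~Morgenstern (1944).
\emph{Theory of Games and Economic Behavior}.
Princeton University Press.

\end{thebibliography}

\end{document}
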